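\documentclass[11pt,reqno,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate,hyperref}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{thm}[lemma]{Theorem}
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{cor}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[lemma]{Definition}
\newtheorem{rem}[lemma]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\e}{\varepsilon}
\newcommand{\m}{\mathbf{m}}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[Bounded cohomology and co-amenable subgroups]{Bounded cohomology and co-amenable subgroups of acylindrically hyperbolic groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that every countable acylindrically hyperbolic group $G$ carries a class in $H^3_b(G;\R)$ whose restriction to a subgroup is non-zero precisely when that subgroup is co-amenable. Consequently, a collection of subgroups detects the real bounded cohomology of $G$ if and only if it has a co-amenable member. This converse to the Monod--Popa injectivity theorem uses only trivial coefficients, and appears to be new already for free groups. It determines when the degree $2$ detection theorem of Hartnick and Sisto extends to all degrees. For instance, if $G$ has property (T), then a single non-zero class vanishes on all subgroups of infinite index.
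\end{abstract}

\maketitle

\section{Introduction}

A natural way to study the bounded cohomology of a group $G$ is to compare it with that of simpler subgroups, above all free ones. Non-abelian free groups have infinite-dimensional real bounded cohomology in degree $2$ \cite{Brooks}, in degree $3$ \cite{Soma} and, by recent work of Monod and Zhou \cite{MZ}, in all higher degrees. If $G$ is acylindrically hyperbolic, the extension theorems of \cite{HO,FPS} turn these facts into lower bounds for $H^n_b(G;\R)$. For upper bounds one needs to know which subgroups see all of $H^n_b(G;\R)$. Let us say that a collection $\mathcal S$ of subgroups \emph{detects} $H^n_b(G;\R)$ if the product of restriction maps
\[
H^n_b(G;\R)\longrightarrow \prod_{H\in\mathcal S}H^n_b(H;\R)
\]
is injective. In degree $2$, very thin subgroups suffice \cite{HS}.

\begin{thm}[Hartnick--Sisto]\label{ThmHS}
If $G$ is a finitely generated acylindrically hyperbolic group, then its hyperbolically embedded virtually free subgroups detect $H^2_b(G;\R)$.
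\end{thm}

The same paper shows that this statement fails in degree $3$ for surface groups. That leaves the problem of finding the collections which do detect bounded cohomology in all degrees. One sufficient condition is classical. A subgroup $H<G$ is \emph{co-amenable} if $G$ preserves a mean on $H\backslash G$, and \cite[Prop.~3]{MP} reads as follows.

\begin{thm}[Monod--Popa]\label{ThmMP}
A subgroup $H<G$ is co-amenable if and only if restriction from $G$ to $H$ is injective on bounded cohomology in every degree and with coefficients in every dual Banach $G$-module.
\end{thm}

The proof of the ``if'' part uses a module built from $H\backslash G$. Trivial coefficients cannot suffice in general, since some non-amenable groups have no real bounded cohomology in positive degrees \cite{MM}. They do suffice when $G$ is the fundamental group of a closed oriented hyperbolic manifold of dimension at least $3$. Indeed, the bounded volume class survives in an infinite cover exactly when the cover has Cheeger constant zero \cite{KK,Had}, that is, when the corresponding subgroup is co-amenable. That argument rests on the fundamental class of the manifold. Our main result is that a class with the same behaviour exists on every acylindrically hyperbolic group, including free groups, surface groups, non-exceptional mapping class groups and ${\rm Out}(F_n)$.

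\begin{thm}\label{ThmMain}
Let $G$ be a countable acylindrically hyperbolic group. Then there is a class $\alpha\in H^3_b(G;\R)$ such that for every subgroup $H<G$,
\[
\alpha|_H\neq 0\quad\Longleftrightarrow\quad H\text{ is co-amenable in }G.
\]
\end{thm}

This solves the detection problem for the full bounded cohomology of these groups.

\begin{cor}\label{CorDetect}
For a collection $\mathcal S$ of subgroups of a countable acylindrically hyperbolic group $G$, the following are equivalent.
\begin{enumerate}[(i)]
\item $\mathcal S$ detects $H^3_b(G;\R)$.
\item $\mathcal S$ detects $H^n_b(G;\R)$ for every $n$.
\item Some member of $\mathcal S$ is co-amenable in $G$.
\end{enumerate}
\end{cor}

\begin{cor}\label{CorSpecial}
Let $G$ and $\alpha$ be as in Theorem \ref{ThmMain}.
\begin{enumerate}[(i)]
\item The virtually free subgroups of $G$ detect $H^n_b(G;\R)$ for every $n$ if and only if $G$ has a co-amenable free subgroup.
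\item A quotient $G/N$ is amenable if and only if $H^3_b(G;\R)\to H^3_b(N;\R)$ is injective.
\item If $G$ has property (T), then $\alpha|_H\ne0$ if and only if $H$ has finite index. In particular, $\alpha$ vanishes on every virtually free subgroup, finitely generated or not.
\item If $G$ is hyperbolic, then $\alpha|_H\neq0$ if and only if $H$ has the same exponential growth rate as $G$ in a given word metric on $G$.
\end{enumerate}
\end{cor}

Comparing (iii) with Theorem \ref{ThmHS} shows that the degree in Theorem \ref{ThmMain} cannot be lowered. Theorem \ref{ThmRefined} below is more general: it yields an infinite-dimensional space of such classes, and it tells us when vanishing on one subgroup forces vanishing on another. Our classes have seminorm zero, like those of \cite{Soma2,FFPS}. We do not know whether Theorem \ref{ThmMain} also holds in each individual degree $n\geq4$.

The proof has two parts. The first is a construction on a free group with many free factors $P_j$. We produce a $3$-cocycle whose invariant primitives are all large, but which has a small primitive in every cover that is uniformly non-amenable over each $P_j$. To do so we place a volume form in a very wide collar around a surface in a hyperbolic $3$-manifold, and choose a fibration whose fibre spirals many times around that surface. Each turn adds a free factor and a large amount of volume, but only a bounded amount of genus.

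The second part moves this cocycle to $G$. By Corollary \ref{CorSpecial}(iii) it cannot in general be extended from an embedded free subgroup, so the results of \cite{HO,FPS} do not apply. Instead we map the factors $P_j$ onto a prescribed subgroup of $G$ and separate them by long small cancellation words, which can be recognized in a quasi-tree. This step borrows from the counting construction of Brooks \cite{Brooks}, the separating cosets of \cite{HO} and the aligned chains of \cite{BM}.

Section \ref{SecPrelim} fixes notation and collects elementary facts. The two parts of the proof occupy Sections \ref{SecFree} and \ref{SecAH}. The corollaries are derived in Section \ref{SecCons}.

\section{Primitives and expansion}\label{SecPrelim}

\subsection{Conventions on chains and cochains}
For a non-empty set $Z$, let $C_n(Z)$ be the space of finite real alternating chains on $(n+1)$-tuples in $Z$, with its $\ell^1$-norm $|\cdot|$. An \emph{$n$-cochain on $Z$} is an alternating function $Z^{n+1}\to\R$. We write $\|\cdot\|$ for the supremum norm and $d$ for the differential. A \emph{primitive} of $c$ is a cochain $b$ with $db=c$.

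If a group $F$ acts freely on $Z$, then the invariant cochains compute $H^\bullet(F;\R)$ and the bounded invariant cochains compute $H_b^\bullet(F;\R)$; see \cite{Frigerio}. In particular, the class of a bounded $G$-invariant cocycle on $G$ vanishes on $H<G$ if and only if the cocycle has a bounded $H$-invariant primitive on $G$. A \emph{chain of $F$} is an element of the space of coinvariants $C_n(F)_F$, with the quotient norm. If $F$ is free, then every $2$-cycle of $F$ is a boundary, and every invariant $2$-cocycle on $Z$ has an invariant, possibly unbounded, primitive.

\begin{lemma}\label{LemOrbit}
Let $F$ act freely on $Z$, let $Z_0\subset Z$ be non-empty and invariant, and let $c$ be a bounded invariant $3$-cocycle on $Z$. If $c|_{Z_0}$ has an invariant primitive of norm at most $B$, then $c$ has one of norm at most $B+3\|c\|$.
\end{lemma}
\begin{proof}
Choose an equivariant map $r\colon Z\to Z_0$. The prism operator, followed by alternation, gives an invariant primitive of $c-r^*c$ of norm at most $3\|c\|$.
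\end{proof}

\begin{lemma}\label{LemMean}
Let $H,L<G$ and suppose that $L$ preserves a mean on $H\backslash G$. Then every class in $H^n_b(G;\R)$ that vanishes on $H$ vanishes on $L$.
\end{lemma}
\begin{proof}
Let $b$ be a bounded $H$-invariant primitive of a $G$-invariant cocycle. Applying the mean to the functions $Hg\mapsto b(gx_0,\dots,gx_{n-1})$ gives a bounded $L$-invariant primitive.
\end{proof}

\subsection{Expanding tuples}
Let a group act on the right on a set $X$, and put $(ua)(x)=u(xa^{-1})$ for $u\in\ell^1(X)$.

\begin{defn}
A tuple $A=(a_1,\dots,a_m)$ of group elements is \emph{$\e$-expanding} on $X$ if $\sum_s\|ua_s-u\|_1\geq\e\|u\|_1$ for all $u\in\ell^1(X)$.
\end{defn}

The following facts are standard. The functions in (iv) are the ``Ponzi schemes'' of \cite{BW}.

\begin{lemma}\label{LemExp}
\begin{enumerate}[(i)]
\item If the group preserves no mean on $X$, then some finite tuple is $\e$-expanding for some $\e>0$.
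\item A basis of a free group of finite rank at least $2$ is $1$-expanding on every set on which that group acts freely.
\item Let $X'\to X$ be equivariant. If $A$ is $\e$-expanding on $X$, then it is so on $X'$. The converse holds if the map is surjective with finite fibres.
\item If $A$ is $\e$-expanding on $X$, then there are functions $\xi_s\colon X\to[-1/\e,1/\e]$ with
\[
\sum_s\big(\xi_s(x)-\xi_s(xa_s^{-1})\big)=1\quad\text{for all }x\in X.
\]
\end{enumerate}
\end{lemma}
\begin{proof}
For (i), a weak-$*$ limit of absolute values of almost invariant unit vectors is an invariant mean. Part (ii) follows from the isoperimetric inequality in a regular tree, applied to the superlevel sets of $|u|$. For (iii), push $|u|$ forward; for the converse, spread $u$ evenly over the fibres. For (iv), the functional $(u-ua_s^{-1})_s\mapsto\sum_xu(x)$ is well defined on a subspace of $\ell^1(X)^m$ and has norm at most $1/\e$. Extend it by Hahn--Banach and take $u=\delta_x$.
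\end{proof}

\section{Primitives shrink in expanding covers}\label{SecFree}

\subsection{Statement}
This section is devoted to the following result. The point is that $C$ does not depend on $T$.

\begin{thm}\label{ThmFree}
For every even $m\geq2$ there is $C>0$ with the following property. For every $T>0$ there are a free product $F=P_1*\dots*P_n$, in which each $P_j$ is either infinite cyclic or free with a specified basis $A_j$ of length $m$, and a bounded invariant $2$-cochain $f$ on $F$ such that:
\begin{enumerate}[(a)]
\item $\|f|_{P_j}\|\leq C$ for every $j$.
\item $f(z)>T|z|$ for some $2$-cycle $z$ of $F$.
\item If $J<F$, $0<\e\le1$ and every $A_j$ is $\e$-expanding on $J\backslash F$, then $df$ has a $J$-invariant primitive on $F$ of norm at most $C/\e$.
\end{enumerate}
\end{thm}

We fix $m$ and a point $o\in\HH^3$. Isometries act on differential forms by push-forward.

\subsection{A surface with a wide collar}
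Our manifolds are variants of Thurston's fibred branched covers of $\mathbb T^3=\R^3/\Z^3$; cf.\ \cite{Sullivan}. There are three disjoint circles in $\mathbb T^3$, one parallel to each coordinate axis, whose complement is the Borromean rings complement and hence hyperbolic \cite[Thm.~2.5]{HP}. By the hyperbolic Dehn filling theorem \cite{Thurston}, for some $q\geq2$ the orbifold with cone angle $2\pi/q$ along these circles is hyperbolic. By Selberg's lemma it is finitely covered by a closed oriented hyperbolic manifold $M_0=\Lambda_0\backslash\HH^3$. Thus $M_0$ and its finite covers are branched covers of $\mathbb T^3$, with local degree $q$ along the whole preimage of the circles. We write $x_1,x_2,x_3$ for the pulled-back coordinates, with values in $\R/\Z$.

Choose a short compact interval $I$ such that the slab $\{x_1\in I\}\subset\mathbb T^3$ meets only the circle parallel to the first axis. A component of its preimage in $M_0$ is a product $S_0\times I$, on which $x_1$ is the second projection and $x_2,x_3$ factor through $S_0$. The closed surface $S_0$ branches over a torus, so it has genus at least $2$. The flat metric pulls back to a locally CAT(0) metric on $M_0$ in which $S_0$ is locally convex. Hence $\pi_1S_0$ is an undistorted subgroup of $\Lambda_0$, so it is convex cocompact, that is, quasi-Fuchsian.

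Fix a connected finite cover $S\to S_0$ of genus greater than $m/2$. The class of $x_2+x_3$ in $H^1(S;\Z)$ is non-zero, and is a multiple of the dual of a non-separating simple closed curve. So there is a compact subsurface $R\subset S$, of genus $m/2$ and with one boundary component, on which $x_2+x_3$ lifts to a function $v\colon R\to\R$. Put
\[
P=\pi_1R\ <\ \Pi=\pi_1S\ <\ \Lambda_0,
\]
and fix a basis $a_1,\dots,a_m$ of $P$. All these choices depend only on $m$.

\begin{lemma}\label{LemCollar}
There is $C_1>0$ such that for every $V>0$ there are a finite index subgroup $\Lambda<\Lambda_0$ containing $\Pi$, a $3$-form $\Omega$ and $2$-forms $\beta_1,\dots,\beta_m$ on $\HH^3$, all smooth and compactly supported, with the following properties.
\begin{enumerate}[(i)]
\item $\int\Omega=V$ and $d\beta_s=\Omega-a_s\Omega$.
\item $\sum_{\gamma\in\Lambda}\big(|\gamma\Omega|+\sum_s|\gamma\beta_s|\big)\leq C_1$ at every point.
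\item Each $\gamma\Omega$, $\gamma\in\Lambda$, vanishes on the closed convex hull $\mathcal C$ of $\Pi o$.
\item $S\times I$ lifts to an embedding in $M=\Lambda\backslash\HH^3$.
\end{enumerate}
\end{lemma}
\begin{proof}
A quasiconformal conjugacy between Kleinian groups extends to an equivariant bi-Lipschitz diffeomorphism of $\HH^3$ \cite[Thm.~2.5]{McM}. For a Fuchsian group, $\HH^3$ is equivariantly $\HH^2\times\R$ with the metric $\cosh^2(t)\,ds^2+dt^2$. We thus obtain a $\Pi$-equivariant Lipschitz diffeomorphism
\[
\Phi\colon\HH^3\to\HH^2\times\R,
\]
where the target has the product metric and $\Pi$ acts on the first factor only. We may assume that $\Phi$ preserves orientation. Since $\Pi\backslash\mathcal C$ is compact, $\Phi(\mathcal C)\subset\HH^2\times[-t_0,t_0]$ for some $t_0$.

Fix a compactly supported $2$-form $\omega$ on $\HH^2$ of integral $1$, and compactly supported $1$-forms $\eta_s$ with $d\eta_s=\omega-a_s\omega$. Given $V$, let $\theta\colon\R\to[0,1]$ be smooth, of integral $V$ and compactly supported in $(t_0,\infty)$. Put
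\[
\Omega=\Phi^*(\omega\wedge\theta\,dt),\qquad \beta_s=\Phi^*(\eta_s\wedge\theta\,dt).
\]
Then (i) holds. Moreover (ii) and (iii) hold with $\Pi$ in place of $\Lambda$, for a constant $C_1$ independent of $V$.

Let $D\subset\Pi\backslash\HH^3$ be a compact set containing $S\times I$ and the images of $\mathcal C$ and of all the supports. The subgroup $\Pi$ is separable in $\Lambda_0$ \cite[Thm.~9.2]{Agol}. By Scott's criterion \cite{Scott}, $D$ therefore embeds in $\Lambda\backslash\HH^3$ for some finite index subgroup $\Lambda\supset\Pi$. The preimage of $D$ in $\HH^3$ is then disjoint from its translates under $\Lambda\setminus\Pi$, and (ii)--(iv) follow.
\end{proof}

\subsection{Fibres that spiral around the surface}
The manifold $M$ depends on $V$, but the constant in the next lemma does not.

\begin{lemma}\label{LemFibre}
There is $C_2>0$ such that every $M$ as in Lemma \ref{LemCollar} fibres over the circle with a connected fibre $\Sigma$ that has the following properties, for some $N\geq1$.
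\begin{enumerate}[(i)]
\item The genus of $\Sigma$ is at most $C_2N$.
\item Let $\Delta=\pi_1\Sigma\lhd\Lambda$. There are disjoint subsurfaces $R_0,\dots,R_N\subset\Sigma$ homeomorphic to $R$, and elements $g_0,\dots,g_N\in\Lambda$ in distinct cosets of $\Delta$, such that $\pi_1R_i$ is conjugate in $\Delta$ to $g_iPg_i^{-1}$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $\sigma\colon I\to[0,1]$ be smooth and non-decreasing, equal to $0$ near the left endpoint and to $1$ near the right one. Regard $\sigma$ as a function on $S\times I\subset M$, and extend it by zero to a map $M\to\R/\Z$. For $k\in\mathbb N$ put
\[
h_k=x_1+x_2+x_3+k\sigma\colon M\to\R/\Z .
\]
Locally $h_k$ has the form $\psi(x_1)+x_2+x_3$ with $\psi'>0$. So it is a submersion off the branch circles, and has non-zero derivative along each of them. Hence it is a fibration.

The level curves of $x_1$ foliate the fibre $\Sigma_k=h_k^{-1}(0)$, with a $2q$-pronged singularity at each point where $\Sigma_k$ meets a branch circle. The number of these points is the total degree of $h_k$ on the branch circles. Therefore
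\begin{equation}\label{EqEuler}
-\chi(\Sigma_k)=(q-1)(n_M+k\,n_S),
\end{equation}
where $n_M$ is independent of $k$ and $n_S$ is the number of branch points of $S$. The number of components of $\Sigma_k$ is the divisibility of $[h_k]\in H^1(M;\Z)$. It is at most the divisibility $d_S$ of the restriction $[x_2+x_3]\in H^1(S;\Z)$.

On $R\times I$ the map $h_k$ lifts to the real function $\tilde h(p,t)=v(p)+t+k\sigma(t)$, which is strictly increasing in $t$. For large $k$ there are at least $k/2$ integers $j$ for which $\tilde h^{-1}(j)$ is a graph over all of $R$. These graphs are disjoint subsurfaces of $\Sigma_k$, and some component $\Sigma$ contains at least $k/(2d_S)$ of them. Call these $R_0,\dots,R_N$. Taking $k\geq n_M$ and large, we deduce (i) from \eqref{EqEuler}, with $C_2$ depending only on $q$, $n_S$ and $d_S$.

Lift $h_k$ to a real function $\hat h$ on the infinite cyclic cover $\Delta\backslash\HH^3$, in such a way that $\hat h^{-1}(0)$ is a copy of $\Sigma$. Each $R_i\subset\hat h^{-1}(0)$ lies in a unique lift of $R\times I$. If $R_i=\tilde h^{-1}(j)$, then $\hat h=\tilde h-j$ on that lift, so these lifts are distinct. Let $\widetilde R\subset\HH^3$ be the component of the preimage of $R\times I$ with stabilizer $P$, and choose $g_i$ such that $g_i\widetilde R$ covers the $i$-th lift. Then (ii) holds.
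\end{proof}

We now pass from $\Delta$ to a free group. Let $F_\infty\lhd\Delta$ be the kernel of the intersection number with a non-separating simple closed curve in $R_0$, and let $\widehat\Sigma\to\Sigma$ be the corresponding infinite cyclic cover. The lifts of $R_1,\dots,R_N$ to $\widehat\Sigma$ correspond bijectively to the cosets $F_\infty g$ contained in
\[
W=\Delta g_1\sqcup\dots\sqcup\Delta g_N\subset\Lambda .
\]
Removing the interiors of these lifts from $\widehat\Sigma$ leaves a connected non-compact surface, which is homotopy equivalent, relative to its boundary circles, to a graph containing them. By van Kampen's theorem there is a set $\mathcal G$ of representatives for $F_\infty\backslash W$ such that
\begin{equation}\label{EqProduct}
F_\infty\text{ is the free product of the groups }gPg^{-1},\ g\in\mathcal G,\text{ and of infinite cyclic groups.}
\end{equation}
We equip $gPg^{-1}$ with the basis $(ga_sg^{-1})_s$.

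\subsection{Proof of Theorem \ref{ThmFree}}
Put $C=6C_1$. Given $T$, carry out the above construction with $V>8C_2(T+C)$. The form
\[
\widehat\Omega=\sum_{w\in W}w\Omega
\]
is $\Delta$-invariant and bounded by $C_1$. It descends to a compactly supported form of integral $NV$ on $Y=\Delta\backslash\HH^3\cong\Sigma\times\R$. Integrating it over geodesic simplices gives a $\Delta$-invariant $3$-cocycle $c$ on the set $\HH^3$. Geodesic tetrahedra have volume less than $2$, so $\|c\|\le2C_1$. Let $\tau$ generate the deck group of $Y\to M$.

\smallskip
\emph{Step 1: every $F_\infty$-invariant primitive $b$ of $c$ has $\|b\|>T+C$.}
Suppose that $b$ is bounded. Averaging over $\Delta/F_\infty\cong\Z$, we may assume that it is $\Delta$-invariant. Represent $[\Sigma]\in H_2(Y)$ by a cycle $s$ made of at most $4C_2N$ geodesic triangles. For large $k$, the cycles $\tau^ks$ and $\tau^{-k}s$ lie on opposite sides of a slab $\Sigma\times[-t,t]$ containing the support of $\widehat\Omega$. Their difference bounds a geodesic chain $y$, which represents the fundamental class of the slab, up to sign. Hence
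\[
NV=|c(y)|=|b(\tau^ks)-b(\tau^{-k}s)|\leq 8C_2N\|b\| ,
\]
as required.

\smallskip
\emph{Step 2: the group $F$ and the cycle $z$.}
The form $\widehat\Omega-\tau\widehat\Omega$ on $Y$ has integral zero, so it equals $d\eta$ with $\eta$ compactly supported. Then $\sum_{k\geq0}\tau^k\eta$ is a bounded primitive of $\widehat\Omega$. Integrating it over geodesic triangles gives a bounded $\Delta$-invariant primitive $f_0$ of $c$.

Identify $F_\infty$ with its orbit $F_\infty o$. By Step 1 and Lemma \ref{LemOrbit}, the cocycle $c|_{F_\infty}$ has no invariant primitive of norm at most $T$. So there is a $2$-cycle $z$ of $F_\infty$ with $f_0(z)>T|z|$. Otherwise a Hahn--Banach extension of the restriction of $f_0$ to the $2$-cycles would be such a primitive. Choose finitely many factors $P_1,\dots,P_n$ in \eqref{EqProduct} such that $z$ is a cycle of $F=P_1*\dots*P_n$.

\smallskip
\emph{Step 3: the cochain $f$.}
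Each $c|_{P_j}$ has an invariant primitive $b_j$ of norm at most $C$. If $P_j$ is cyclic, we average $c$ over its first variable with an invariant mean. If $P_j=gPg^{-1}$, then $c$ vanishes on the $P_j$-invariant set $gPo$ by Lemma \ref{LemCollar}(iii), and Lemma \ref{LemOrbit} applies. Let $r_j\colon F\to P_j$ be the retraction killing the other factors, and put
\[
f=f_0|_F-\sum_j r_j^*\big(f_0|_{P_j}-b_j\big).
\]
We have subtracted bounded cocycles, so $df=c|_F$. Since $z$ is a boundary, $f(z)=f_0(z)$. Since cochains are alternating, $f|_{P_j}=b_j$. This proves (a) and (b).

\smallskip
\emph{Step 4: small primitives.}
Let $J$ and $\e$ be as in (c). A factor in \eqref{EqProduct} that is not contained in $F$ acts freely on $J\backslash F_\infty$. A factor contained in $F$ acts freely on the complement of $J\backslash F$. So by Lemma \ref{LemExp}(ii) all the bases $(ga_sg^{-1})_s$, $g\in\mathcal G$, are $\e$-expanding on $J\backslash F_\infty$. Let $\xi_{g,s}$ be the functions provided by Lemma \ref{LemExp}(iv), and put
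\[
\widehat\beta=\sum_{g\in\mathcal G}\ \sum_{\gamma\in F_\infty}\ \sum_{s}\xi_{g,s}(J\gamma)\;\gamma g\beta_s .
\]
This form is $J$-invariant. The elements $\gamma g$ run through $W$ without repetition, so $|\widehat\beta|\leq C_1/\e$ by Lemma \ref{LemCollar}(ii). Moreover
\[
d\widehat\beta=\sum_{g,\gamma,s}\xi_{g,s}(J\gamma)\big(\gamma g\Omega-\gamma(ga_sg^{-1})g\Omega\big)=\sum_{g,\gamma}\gamma g\Omega=\widehat\Omega .
\]
Integrating $\widehat\beta$ over geodesic triangles gives a $J$-invariant primitive of $c$ of norm at most $\pi C_1/\e$. This proves (c). \qed

\section{Labelled graphs in acylindrically hyperbolic groups}\label{SecAH}

\subsection{Quasi-trees and small cancellation words}
Let $G$ act by isometries on a geodesic hyperbolic space. A loxodromic element $h$ is \emph{WPD} if for every point $x$ and every $D>0$ there is $k$ such that only finitely many elements of $G$ move both $x$ and $h^kx$ by at most $D$.

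\begin{defn}
A subgroup $L<G$ is \emph{non-elementary} if it is not virtually cyclic and contains a loxodromic WPD element for some action of $G$ on a geodesic hyperbolic space.
\end{defn}

By \cite{Osin}, $G$ is acylindrically hyperbolic if and only if it is a non-elementary subgroup of itself. For the rest of this section we fix a non-elementary subgroup $L<G$ and an element $h\in L$ as in the definition.

By \cite[Thm.~H]{BBF}, we may assume that the space is a \emph{quasi-tree} $Q$, that is, a geodesic space quasi-isometric to a tree. So there is $\kappa$ such that any path joining the endpoints of a geodesic passes within $\kappa$ of each of its points. From now on $o$ denotes a point of $Q$.

We use the following consequences of the WPD condition; see \cite[\S2.2]{BBF} and \cite[\S6]{DGO}. The element $h$ lies in a unique maximal virtually cyclic subgroup $E$. The quasi-lines $gEo$, indexed by the cosets $gE$, will be called \emph{axes}. For each $D$, the $D$-neighbourhoods of two distinct axes meet in a set of uniformly bounded diameter. In particular, $E\cap gEg^{-1}$ is finite for $g\notin E$. Since $L\not\subset E$, the group
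\[
K=\bigcap_{l\in L}lEl^{-1}
\]
is finite, and it is normalized by $L$. The next lemma is a standard kind of small cancellation statement; compare \cite{Hull}.

\begin{lemma}\label{LemWords}
Given $r\in\mathbb N$ and $D>0$, there are arbitrarily large $\ell$ and elements $u_1,\dots,u_r\in L$ with the following properties. The geodesics $\sigma_i=[o,u_io]$ have lengths in $[\ell,1.1\ell]$. If $g\in G$ and $\sigma_i$ meets the $D$-neighbourhood of $g\sigma_j$ in a set of diameter at least $\ell/100$, then $i=j$ and $g\in K$.
\end{lemma}
\begin{proof}
Passing to a power, assume that $\langle h\rangle\lhd E$. Choose $l_1,\dots,l_p\in L$ in distinct cosets of $E$, with $p\geq2$ and $K=\bigcap_t l_tEl_t^{-1}$. Put $h_t=l_thl_t^{-1}$, with indices modulo $p$. Let $B=1000p$, and for large $k$ define
\[
u_i=h_1^{k_{i,1}}h_2^{k_{i,2}}\cdots h_B^{k_{i,B}},\qquad k_{i,t}=k^2+(iB+t)k .
\]
In this proof ``bounded'' means bounded independently of $k$.

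Let $w_{i,t}$ be the product of the first $t$ factors. The $t$-th \emph{block} $[w_{i,t-1}o,w_{i,t}o]$ stays at bounded distance from the axis $w_{i,t}l_tEo$. Up to a bounded error, its length is $k_{i,t}$ times the translation length of $h$. Consecutive blocks follow distinct axes, so they backtrack by a bounded amount. Hence $\sigma_i$ runs through the blocks in order, up to bounded error. For large $k$, the assertion on lengths holds with $\ell$ the length of the shortest $\sigma_i$.

Suppose that $\sigma_i$ and $g\sigma_j$ overlap as in the statement, hence along about $10p$ blocks or more. Blocks that overlap by more than a bounded amount follow the same axis. So no block has a long overlap with two consecutive blocks of the other geodesic. It follows that at least $p$ consecutive blocks of $\sigma_i$ are matched with consecutive blocks of $g\sigma_j$, with the same axes and with endpoints at bounded distance. Distinct exponents differ by at least $k$. For large $k$ we conclude that $i=j$ and that the $t$-th block is matched with the $t$-th block. As $p\geq2$, the matching preserves directions.

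Thus for $p$ consecutive values of $t$, the element $y_t=w_{i,t-1}^{-1}gw_{i,t-1}$ lies in $l_tEl_t^{-1}$ and commutes with $h_t$. The latter gives $y_{t+1}=y_t$. The common value of these elements lies in $K$, and so does $g$, because $L$ normalizes $K$.
\end{proof}

\subsection{Recognizing long edges}
Let $\Gamma$ be a finite graph in which every edge $e$ is oriented, from $e_-$ to $e_+$, and carries a label $u_e\in L$. The label of an edge path is the product of the corresponding $u_e^{\pm1}$. Since $L$ normalizes $K$, we can form the covering $\widehat\Gamma\to\Gamma$ with vertices $(gK,w)$, where $w$ is a vertex of $\Gamma$, and with an edge $(gK,e)$ from $(gK,e_-)$ to $(gu_eK,e_+)$. The group $G$ acts on $\widehat\Gamma$ on the left.

Suppose that some edges of $\Gamma$ have been declared \emph{long}; their lifts are then also called long. We write $\overline{\mathbf w}$ for the reverse of a finite sequence $\mathbf w$.

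\begin{lemma}\label{LemMarkers}
Given labels in $L$ for the edges of $\Gamma$ that are not long, one can label the long edges so that the following holds. There is a $G$-equivariant map assigning to each $(x,y)\in G^2$ a finite sequence $\m(x,y)$ of long edges of $\widehat\Gamma$, such that:
\begin{enumerate}[(i)]
\item $\m(y,x)=\overline{\m(x,y)}$.
\item For all $x_0,x_1,x_2\in G$ there are sequences $\mathbf a_i$ and $\mathbf b_{ij}$ such that $\m(x_i,x_j)=\mathbf a_i\mathbf b_{ij}\overline{\mathbf a_j}$ for $i\ne j$, and each $\mathbf b_{ij}$ has at most two terms.
\item If an embedded edge path in $\Gamma$ has label $u$, then $\m(g,gu)$ is the sequence of long edges on its lift starting at $gK$.
\end{enumerate}
\end{lemma}
\begin{proof}
We write $O(1)$ for quantities bounded in terms of $Q$, $o$, $K$, $\Gamma$ and the given labels. Label the long edges $e$ by distinct elements $u_e$ from Lemma \ref{LemWords}, with $D$ larger than these quantities and $\ell$ much larger still. Let $\sigma'_e$ be the geodesic $\sigma_e$ with a segment of length $\ell/10$ removed from each end.

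For a long edge $\mu=(gK,e)$, let $N_\mu$ be the closed $\kappa$-neighbourhood of $gK\sigma'_e$. The group $K$ moves both $o$ and $u_eo$ by at most $\diam Ko$. So $N_\mu$ is $O(1)$-close to $g\sigma'_e$, and $\diam N_\mu\le\ell$. Let $U_\mu^-$ and $U_\mu^+$ be the path components of $Q\setminus N_\mu$ containing $go$ and $gu_eo$. They do not depend on the representative $g$.

Any path from $U^-_\mu$ to $U^+_\mu$ can be prolonged outside $N_\mu$ to a path from $go$ to $gu_eo$. It therefore passes within $\kappa$ of every point of $g\sigma'_e$; in particular $U^-_\mu\neq U^+_\mu$. Say that $\mu$ \emph{separates} $x,y\in G$ if one of $xo,yo$ lies in $U_\mu^-$ and the other in $U_\mu^+$. In that case the \emph{trace} of $\mu$ is the smallest subsegment of $[xo,yo]$ containing $[xo,yo]\cap N_\mu$. It is at Hausdorff distance $O(1)$ from $g\sigma_e'$, so it has length at least $0.79\ell$. By Lemma \ref{LemWords}, the traces of two distinct edges overlap in less than $0.02\ell$.

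Let $\m(x,y)$ list the separating edges in the order of their traces. This is also the order of the numbers $\dist(xo,N_\mu)$, so it does not depend on the geodesic. Equivariance and (i) are clear.

For (ii), let $\{i,j,k\}=\{0,1,2\}$ and let $r_i$ be the Gromov product of $x_jo$ and $x_ko$ at $x_io$. If $\dist(x_io,N_\mu)<r_i-\ell$, then $N_\mu$ misses $[x_jo,x_ko]$. Such an edge $\mu$ separates $x_i,x_j$ if and only if it separates $x_i,x_k$. The separating edges of this kind thus form a common initial segment $\mathbf a_i$ of $\m(x_i,x_j)$ and $\m(x_i,x_k)$. Since $r_i+r_j=\dist(x_io,x_jo)$, the sequences $\mathbf a_i$ and $\mathbf a_j$ have no common term. The traces of the remaining terms of $\m(x_i,x_j)$ lie in a segment of length $2\ell$, so there are at most two of them.

For (iii), let $\mu_1,\dots,\mu_k$ be the long edges of the lift. Reading the labels gives a path from $go$ to $guo$ made of translates of distinct $\sigma_e$, joined by pieces of length $O(1)$. By Lemma \ref{LemWords}, successive translates backtrack by at most $\ell/100+O(1)$. By tree approximation, $[go,guo]$ is obtained from this path, up to $O(1)$, by deleting at most $\ell/50$ from both ends of each translate. Hence the parts of the path before and after the $i$-th translate miss $N_{\mu_i}$. So $\mu_1,\dots,\mu_k$ separate $g,gu$, in this order. Their traces leave gaps of length at most $\ell/5+O(1)$, and there is no room for any further trace.
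\end{proof}

\subsection{Moving cochains to $G$}
We can now prove the analogue of Theorem \ref{ThmFree} for $G$.

\begin{prop}\label{PropTransfer}
For every tuple $A=(l_1,\dots,l_m)$ in $L$ of even length $m\geq2$ and every $T>0$, there is a bounded invariant $2$-cochain $\varphi$ on $G$ such that:
\begin{enumerate}[(a)]
\item $\varphi(\zeta)>T|\zeta|$ for some $2$-boundary $\zeta$ of $L$.
\item If $H<G$, $0<\e\le1$ and $A$ is $\e$-expanding on $H\backslash G$, then $d\varphi$ has an $H$-invariant primitive on $G$ of norm at most $1/\e$.
\end{enumerate}
\end{prop}
\begin{proof}
Let $C$ be the constant of Theorem \ref{ThmFree}. Apply that theorem with $18CT+C$ in place of $T$, to obtain $F=P_1*\dots*P_n$, $f$ and $z$.

\smallskip
\emph{Step 1: the graphs.}
Let $\Gamma_0$ have vertices $*,w_0,\dots,w_n$, a long edge $e_0$ from $*$ to $w_0$, long edges $e_j$ from $w_0$ to $w_j$ for $j\geq1$, and a loop at $w_j$ for each basis element of $P_j$. Then $\pi_1(\Gamma_0,*)=F$. Label the loop for the $s$-th element of $A_j$ by $l_s$, and the loops of cyclic factors by $1$.

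Let $\mathcal T$ be the universal cover of $\Gamma_0$, with a fixed lift of the tree $e_0\cup\dots\cup e_n$. Let $Z=\{\gamma e_j\}$ be the set of long edges of $\mathcal T$. We pull back cochains from $F$ to $Z$ by the map $\gamma e_j\mapsto\gamma$. A \emph{star} is the set of long edges adjacent to one component of the complement of the open long edges in $\mathcal T$. A star maps to a point or into a coset of some $P_j$, so
\begin{equation}\label{EqStar}
|f|\leq C\quad\text{on triples contained in a star.}
\end{equation}

Choose $\nu$ such that for each triangle $(\gamma_0,\gamma_1,\gamma_2)$ of $z$, the leaves $\gamma_i*$ of $\mathcal T$ are pairwise at distance at most $\nu$. By residual finiteness there is a finite cover $\Gamma=F'\backslash\mathcal T$ of $\Gamma_0$ of girth greater than $2\nu$. It inherits long edges, and labels on the other edges. Apply Lemma \ref{LemMarkers} to $\Gamma$.

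Let $\mathcal F$ be the set of lifts $\phi\colon\mathcal T\to\widehat\Gamma$ of the projection $\mathcal T\to\Gamma_0$. It has a left action of $G$ and a commuting right action of $F$. So $G$ acts on the chain complex
\[
D_\bullet=\R[\mathcal F]\otimes_F C_\bullet(Z),
\]
which we equip with the quotient $\ell^1$-norm. Ignoring the first factor, we view $f$ as a $G$-invariant functional on $D_2$.

\smallskip
\emph{Step 2: a partial chain map.}
Call two long edges of $\widehat\Gamma$ \emph{linked} if their midpoints are at distance at most $\nu$. By the girth condition, they are then joined by a unique reduced path of length at most $\nu$. A \emph{run} is a sequence whose consecutive terms are linked. Lifting the joining paths one after another, we can write a run as $\phi(p_1),\dots,\phi(p_k)$ with $p_i,p_{i+1}\in Z$ at distance at most $\nu$. The data $(\phi;p_1,\dots,p_k)$ are unique up to the action of $F$. We assign to the run the element
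\[
\phi\otimes\Big((p_1,p_k)-\sum_{i<k}(p_i,p_{i+1})\Big)\in D_1 .
\]
For an arbitrary sequence $\mathbf w$, let $\lambda(\mathbf w)$ be the sum of these elements over its maximal runs. Then $\lambda(\overline{\mathbf w})=-\lambda(\mathbf w)$, and $\lambda$ vanishes on sequences with one term. Furthermore,
\begin{equation}\label{EqConcat}
\lambda(\mathbf w)+\lambda(\mathbf w')-\lambda(\mathbf w\mathbf w')\ \text{ bounds a chain of norm at most }2 .
\end{equation}
Indeed, this expression is zero unless the last run of $\mathbf w$ merges with the first run of $\mathbf w'$. If the merged run lifts to $p,\dots,\bar p,\bar p',\dots,p'$, with the junction between $\bar p$ and $\bar p'$, then the expression is the boundary of $\phi\otimes\big((p,\bar p,\bar p')+(p,\bar p',p')\big)$.

Define an equivariant map $\lambda\colon C_1(G)\to D_1$ by $\lambda(x,y)=\lambda(\m(x,y))$. Given a triple in $G$, apply Lemma \ref{LemMarkers}(ii) and use \eqref{EqConcat} at most three times on each side. The terms $\lambda(\mathbf a_i)$ cancel, so $\lambda\partial(x_0,x_1,x_2)$ bounds a chain of norm at most $18$. Choosing such a chain for one triple in each $G$-orbit and alternating, we obtain an equivariant linear map
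\begin{equation}\label{EqPsi}
\Psi\colon C_2(G)\to D_2,\qquad \partial\Psi=\lambda\partial,\qquad\|\Psi\|\le18 .
\end{equation}

For certain triples we make a particular choice. Call $(x_0,x_1,x_2)$ \emph{special} if there are $\phi\in\mathcal F$ and three distinct leaves $\gamma_i*$, pairwise at distance at most $\nu$, such that each $\m(x_i,x_j)$ is the image under $\phi$ of the sequence of long edges from $\gamma_i*$ to $\gamma_j*$. The three leaves span a tripod. Its $i$-th leg starts with the long edge $p_i=\gamma_ie_0$; let $\bar p_i$ be the last long edge on that leg. Each $\m(x_i,x_j)$ is a single run, so $\lambda\partial(x_0,x_1,x_2)$ is the boundary of
\begin{equation}\label{EqSpecial}
\phi\otimes\big((p_0,p_1,p_2)-(\bar p_0,\bar p_1,\bar p_2)\big).
\end{equation}
By uniqueness of lifts of runs, this chain depends only on $(x_0,x_1,x_2)$. It is equivariant and alternating, so we may take it as the value of $\Psi$ on special triples. Note that $\bar p_0,\bar p_1,\bar p_2$ lie in a star. We put
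\[
\varphi=\frac1{18C}\,f\circ\Psi .
\]
This cochain is $G$-invariant, and it is bounded because $f$ is.

\smallskip
\emph{Step 3: proof of (a).}
For $\gamma\in F$, let $\rho(\gamma)\in L$ be the label of the image in $\Gamma$ of the geodesic from $*$ to $\gamma*$. Then $\rho(\gamma'\gamma)=\rho(\gamma')\rho(\gamma)$ for $\gamma'\in F'$. So $\rho$ induces a chain map $C_\bullet(F)_{F'}\to C_\bullet(L)_L$. Average $z$ over $F'\backslash F$ and apply this map. The result is a $2$-boundary $\zeta$ of $L$ with $|\zeta|\le|z|$.

The triangles of $\zeta$ are of the form $(\rho\gamma_0,\rho\gamma_1,\rho\gamma_2)$, where $(\gamma_0,\gamma_1,\gamma_2)$ is a translate of a triangle of $z$. The geodesics between the leaves $\gamma_i*$ embed in $\Gamma$. By Lemma \ref{LemMarkers}(iii) these triangles are special, with $\phi$ the lift of $\mathcal T\to\Gamma$ that starts at the coset $K$. By \eqref{EqStar} and \eqref{EqSpecial},
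\[
|f\Psi(\rho\gamma_0,\rho\gamma_1,\rho\gamma_2)-f(\gamma_0,\gamma_1,\gamma_2)|\leq C .
\]
Hence $f\Psi(\zeta)\geq f(z)-C|z|>18CT|z|$, which gives (a).

\smallskip
\emph{Step 4: proof of (b).}
Let $A$ be $\e$-expanding on $H\backslash G$. By Lemma \ref{LemExp}(iii), it is also $\e$-expanding on $H\backslash G/K$. Evaluating lifts at the vertex $w_j$ gives a map $H\backslash\mathcal F\to H\backslash G/K$, under which the action of the $s$-th element of $A_j$ corresponds to that of $l_s$. So every $A_j$ is $\e$-expanding on $H\backslash\mathcal F$.

Write $H\backslash\mathcal F$ as a disjoint union of orbits $J\backslash F$. An $H$-invariant functional on $D_k$ is the same as a family of $J$-invariant $k$-cochains on $Z$, one for each orbit. Theorem \ref{ThmFree}(c) provides $J$-invariant cochains $b_J$ with $db_J=df$ and $\|b_J\|\le C/\e$. Since $J$ is free, the cocycle $f-b_J$ has a $J$-invariant primitive. Altogether we obtain $H$-invariant functionals $b$ on $D_2$ and $\psi$ on $D_1$ with
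\[
f=b+\psi\circ\partial,\qquad\|b\|\leq C/\e .
\]
By \eqref{EqPsi} we have $f\Psi=b\Psi+d(\psi\lambda)$. So $b\Psi/(18C)$ is an $H$-invariant primitive of $d\varphi$, and its norm is at most $1/\e$.
\end{proof}

\subsection{Proof of the main theorem}
Theorem \ref{ThmMain} is the case $L=G$ of the following statement.

\begin{thm}\label{ThmRefined}
Let $L$ be a countable non-elementary subgroup of a group $G$. Then there is an infinite-dimensional subspace $\mathcal V\subset H^3_b(G;\R)$, consisting of classes of seminorm zero, such that for every non-zero $\alpha\in\mathcal V$ and every $H<G$,
\[
\alpha|_H\neq0\quad\Longleftrightarrow\quad L\text{ preserves a mean on }H\backslash G .
\]
\end{thm}
\begin{proof}
The group $L$ contains independent loxodromic elements, hence a non-abelian free subgroup. Enumerate $L=\{l_1,l_2,\dots\}$ so that $l_1,l_2$ generate a free group of rank $2$. Apply Proposition \ref{PropTransfer} to $A^{(k)}=(l_1,\dots,l_{2k})$ and $T=k$, to obtain $\varphi_k$ and $\zeta_k$. Each $A^{(k)}$ is $1$-expanding on $G$. So part (b) with $H=\{1\}$ gives $\|d\varphi_k\|\leq4$. For $t\in\ell^1(\mathbb N)$ we may therefore define
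\[
c_t=\sum_kt_k\,d\varphi_k,\qquad\alpha_t=[c_t]\in H^3_b(G;\R).
\]
The cocycle $c_t$ is a uniform limit of coboundaries of bounded invariant cochains, so $\alpha_t$ has seminorm zero.

Suppose that $L$ preserves no mean on $H\backslash G$. By Lemma \ref{LemExp}(i), there are $k_0$ and $0<\e\le1$ such that $A^{(k)}$ is $\e$-expanding on $H\backslash G$ for all $k\geq k_0$. For these $k$, the cocycle $d\varphi_k$ has an $H$-invariant primitive $b_k$ of norm at most $1/\e$. For $k<k_0$ put $b_k=\varphi_k$. Then $\sum t_kb_k$ is a bounded $H$-invariant primitive of $c_t$. Hence $\alpha_t|_H=0$ for every $t$.

We claim that $\mathcal B=\{t:\alpha_t|_L=0\}$ has infinite codimension in $\ell^1(\mathbb N)$. Write $\zeta_k=\partial y_k$, with $y_k$ a chain of $L$. The continuous functional $t\mapsto c_t(y_k)/|\zeta_k|$ has norm greater than $k$. On the other hand, if $c_t|_L$ has a bounded invariant primitive $b$, then all these functionals are bounded by $\|b\|$ at $t$. By the uniform boundedness principle, $\mathcal B\neq\ell^1(\mathbb N)$.

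Since $\mathcal B$ contains the finitely supported sequences, it is dense and therefore not closed. It is also the image, under a bounded operator, of the Banach space of pairs $(t,b)$ with $b$ a bounded invariant primitive of $c_t|_L$. Such an image is closed whenever it has finite codimension. This proves the claim.

Let $\mathcal V$ be the image under $t\mapsto\alpha_t$ of a linear complement of $\mathcal B$. It is infinite-dimensional, and its non-zero elements are non-zero on $L$. By Lemma \ref{LemMean}, they are non-zero on $H$ whenever $L$ preserves a mean on $H\backslash G$.
\end{proof}

\section{Consequences for restriction maps}\label{SecCons}

\begin{proof}[Proof of Corollary \ref{CorDetect}]
Theorem \ref{ThmMP} gives (iii)$\Rightarrow$(ii), and (ii)$\Rightarrow$(i) is trivial. If (iii) fails, then the class of Theorem \ref{ThmMain} is non-zero and vanishes on every member of $\mathcal S$.
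\end{proof}

\begin{proof}[Proof of Corollary \ref{CorSpecial}]
A finite index subgroup of a co-amenable subgroup is co-amenable, and a normal subgroup is co-amenable exactly when the quotient is amenable. So (i) and (ii) follow from Corollary \ref{CorDetect}. If $H$ is co-amenable, then $\ell^2(H\backslash G)$ has almost invariant vectors, and property (T) forces $H\backslash G$ to be finite. Since an infinite group with property (T) is not virtually free, (iii) follows. Finally, a subgroup of a hyperbolic group has full growth rate if and only if it is co-amenable \cite{CDS}, which gives (iv).
\end{proof}

\begin{rem}
The commutator subgroup of a closed hyperbolic surface group is free and co-amenable, so it detects bounded cohomology in all degrees. The degree $3$ example of \cite[Prop.~1.4]{HS} should therefore be read as a statement about finitely generated free subgroups. Corollary \ref{CorSpecial}(iii) supplies classes that vanish on all free subgroups.
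\end{rem}

We end with two further consequences. The first extends Corollary \ref{CorDetect} from inclusions to arbitrary homomorphisms.

\begin{cor}
Let $G$ be countable and acylindrically hyperbolic. A homomorphism $G'\to G$ induces an injection on $H^3_b(\,\cdot\,;\R)$ if and only if its image is co-amenable in $G$. In that case it induces an injection in every degree.
\end{cor}
\begin{proof}
Epimorphisms induce injections on real bounded cohomology in every degree \cite[Thm.~D]{MZ}. So we may replace $G'$ by its image and apply Corollary \ref{CorDetect}.
\end{proof}

The second describes, for hyperbolic groups, all implications between vanishing conditions on subgroups.

\begin{cor}
Let $G$ be a hyperbolic group, $\mathcal S$ a non-empty collection of subgroups and $L<G$. The following are equivalent.
\begin{enumerate}[(i)]
\item Every real bounded class of $G$ that vanishes on all members of $\mathcal S$ vanishes on $L$.
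\item $L$ preserves a mean on $H\backslash G$ for some $H\in\mathcal S$.
\end{enumerate}
\end{cor}
\begin{proof}
Lemma \ref{LemMean} gives (ii)$\Rightarrow$(i). If (ii) fails, then $L$ is non-amenable, hence non-elementary. Any non-zero class provided by Theorem \ref{ThmRefined} then violates (i).
\end{proof}

\end{document}
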